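\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\proof}{\noindent\emph{Proof. }}
\newcommand{\cvd}{\hfill$\square$\bigskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Nil}{Nil_3}
\newcommand{\GG}{\mathcal G}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Asymptotic stability of the bowl solution\\ in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract:} We prove that the rotationally invariant entire translator of the three-dimensional Heisenberg group is asymptotically stable under the mean curvature flow, for every canonical deformation $\bar g_\lambda$ of the standard metric. The perturbation only has to vanish at infinity: it need not be small or symmetric. For compactly supported perturbations we find the leading term as time diverges. It is a multiple of the heat kernel in the fractional dimension $d=1+4/\lambda$. We also show that this translator satisfies a half-space theorem if and only if $d\leq 2$.}

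\section{Introduction}

A \emph{translator} is a hypersurface that the mean curvature flow moves by a one-parameter group of translations. Once a translator is known, one would like to know whether nearby flows converge to it. In the Euclidean space the basic example is the rotationally invariant entire graph, called the \emph{bowl solution} \cite{AW,CSS}. Clutterbuck, Schn\"urer and Schulze \cite{CSS} proved that it attracts every entire graph whose height difference from it vanishes at infinity. Their barriers are translating catenoids whose two ends stay close to the bowl. More recently Park \cite{Pa} studied the stability of other convex Euclidean translators, and de Lima and Ramos \cite{LR} used translating catenoids to prove the stability of horospheres in the hyperbolic space.

We study this problem in the Heisenberg group $\Nil=\R^2\times\R$, with coordinates $(x,z)=(x_1,x_2,z)$ and left invariant vector fields
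$$
X=\partial_{x_1}-\frac{x_2}{2}\partial_z,\qquad Y=\partial_{x_2}+\frac{x_1}{2}\partial_z,\qquad Z=\partial_z.
$$
For $\lambda>0$, the metric $\bar g_\lambda$ is defined by declaring $(X,Y,\lambda^{-1/2}Z)$ orthonormal. A surface is a \emph{vertical translator} if its mean curvature vector is the normal part of $\lambda^{-1/2}Z$. Put $\tau=\sqrt\lambda/2$, $r=|x|$ and $x^\perp=(-x_2,x_1)$. The graphs $\sqrt\lambda\,z=u(x,t)$ move by mean curvature if and only if
\begin{equation}\label{flow}
u_t=a(Gu):\nabla^2u,\qquad Gu=\nabla u-\tau x^\perp,\qquad a(p)=I-\frac{p\otimes p}{1+|p|^2}.
\end{equation}
By a \emph{solution} we mean a function which is continuous on $\R^2\times[0,\infty)$, and smooth and satisfying \eqref{flow} for $t>0$. No growth condition is imposed.

Pipoli \cite{Pi} classified the invariant vertical translators by reducing their equation to an ODE; see \cite{Bu} for a related classification. He found a bowl solution, that is a rotationally invariant entire solution $\varphi(r)+t$ of \eqref{flow}, and a family of translating catenoids. Their ends grow like $r^2/2$, and the next term of the expansion changes its nature at $\lambda=4$: for $\lambda>4$ it is a multiple of $r^{1-4/\lambda}$. Stability is not considered in \cite{Pi}, and to our knowledge it has remained open for every $\lambda$.

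Two Euclidean tools are missing here. The field $Z$ is not a gradient, so Ilmanen's weighted area \cite{Il} is not available. Moreover, as we will see, for $\lambda\geq4$ no catenoid stays at bounded height from the bowl. Nevertheless the bowl is always stable.

\begin{Theorem}\label{main1}
Fix $\lambda>0$.
\begin{itemize}
\item[1)] Let $u_0$ be locally Lipschitz, with $u_0-\varphi\to0$ as $r\to\infty$. Then \eqref{flow} has a unique solution $u$ with initial datum $u_0$, and $u-\varphi-t\to0$ as $t\to\infty$, uniformly on $\R^2$ and smoothly on compact sets.
\item[2)] There is a solution whose initial datum is smooth and satisfies $0\leq u_0-\varphi\leq1$, such that $u(0,t)-t$ has no limit as $t\to\infty$.
\end{itemize}
\end{Theorem}

The speed of convergence is governed by the number
$$
d=1+\frac4\lambda.
$$

\begin{Theorem}\label{main2}
Fix $\lambda>0$ and let $u_0-\varphi$ be Lipschitz with compact support. Then there is $M\in\R$ such that
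$$
\lim_{t\to\infty}\ \sup_{x\in\R^2}\left|\,t^{d/2}\big(u(x,t)-\varphi(x)-t\big)-M\exp\left(-\frac{d\,|x|^2}{4t}\right)\right|=0.
$$
If $u_0\not\equiv\varphi$, then $M>0$ when $u_0\geq\varphi$ and $M<0$ when $u_0\leq\varphi$.
\end{Theorem}

For the standard metric $\lambda=1$ the optimal rate is therefore $t^{-5/2}$. The exponent tends to $1/2$ in the sub-Riemannian limit $\lambda\to\infty$ and diverges in the Euclidean limit $\lambda\to0$. The profile is rotationally invariant whatever the datum. We have no formula for $M$ in terms of $u_0$, and we do not determine which bounded perturbations converge.

The threshold $\lambda=4$ of \cite{Pi} corresponds to $d=2$. It also decides whether the bowl has the property proved by Hoffman and Meeks \cite{HM} for Euclidean planes, and by Daniel, Meeks and Rosenberg \cite{DMR} for entire minimal graphs of $\Nil$.

\begin{Theorem}\label{main3}
\begin{itemize}
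\item[1)] If $\lambda\geq4$, a connected properly immersed vertical translator without boundary which lies on one side of the bowl is a vertical translate of the bowl.
\item[2)] If $\lambda<4$, every translating catenoid lies between two vertical translates of the bowl.
\end{itemize}
\end{Theorem}

Our starting point is the method of \cite{Pi}: reduce by symmetry to an ODE, and follow the dependence on $\lambda$ of its solutions at infinity. The power $r^{1-4/\lambda}=r^{2-d}$ found there is the fundamental solution of the Laplacian in dimension $d$. This suggests replacing the catenoids by time dependent barriers modelled on the heat kernel of that dimension, and we build them from one more rotational ODE. Barriers cannot detect the angular dependence of a perturbation. For this we use the rescaling method that goes back to Kamin \cite{Ka}. At large scales the flow diffuses only along a family of logarithmic spirals, and the curvature of these spirals destroys every nonzero Fourier mode.

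Section 2 contains the estimates on the bowl and the general tools for \eqref{flow}. The barriers and the proof of Theorem \ref{main1} are in Section 3. Theorems \ref{main2} and \ref{main3} are proved in Sections 4 and 5. The letters $c,C$ denote positive constants that may change from line to line.

\section{Preliminaries}

\subsection{Rotational translators}

The graph $\sqrt\lambda\,z=u$ has upward unit normal $\nu$ with $\bar g_\lambda(\nu,\lambda^{-1/2}Z)=1/W$, where $W=\sqrt{1+|Gu|^2}$. Its mean curvature is $W^{-1}a(Gu):\nabla^2u$, see \cite[Lemma 2.1]{Pi}. This gives \eqref{flow}. The equation is invariant under rotations of $\R^2$ and under the addition of constants. Note that
\begin{equation}\label{aest}
|a^{(k)}(p)|\leq C_k(1+|p|)^{-k},\qquad \mathrm{tr}\,a(p)=1+\frac1{1+|p|^2}.
\end{equation}
Let $\omega^2=1+\tau^2r^2$. For a radial function $v$ we have
\begin{equation}\label{radial}
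a(Gv):\nabla^2v=\frac{\omega^2v''-\tau^2rv'}{\omega^2+(v')^2}+\frac{v'}{r}.
\end{equation}
So the graph of $v$ is a vertical translator if and only if $\psi=v'$ and $\kappa=r-\psi$ satisfy
\begin{equation}\label{ode}
\kappa'=\frac{\psi\,(1-\psi\kappa)}{r\,\omega^2}.
\end{equation}
We use the following facts from \cite[Theorem 4.1 and the proof of Lemma 4.2]{Pi}. The bowl $\varphi$ is a smooth entire graph with $\varphi'/r\to1/2$ as $r\to0$. Outside a compact set a translating catenoid consists of two graphs solving \eqref{ode}, and $\kappa\to0$ along each of them.

\begin{Lemma}\label{ends}
\begin{itemize}
\item[1)] A solution of \eqref{ode} with $0<\psi(r_0)<r_0$ exists for all $r\geq r_0$, satisfies $0<\psi<r$, and has $\kappa$ bounded. This applies to $\psi=\varphi'$.
\item[2)] We have $\nabla^2\varphi=I+O(1/r)$, and all the derivatives of $\varphi$ of order at least two are bounded on $\R^2$.
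\item[3)] If $\psi_1\neq\psi_2$ are solutions with $\kappa_1,\kappa_2$ bounded, then $r^{d-1}(\psi_1-\psi_2)$ has a finite nonzero limit as $r\to\infty$.
\end{itemize}
\end{Lemma}
\proof
\begin{itemize}
\item[1)] We have $\psi'=1$ where $\psi=0$, and $\kappa'>0$ where $\kappa=0$. Hence the region $0<\psi<r$ is invariant. There $\kappa'\leq\omega^{-2}$, which is integrable.
\item[2)] Regard the right side of \eqref{ode} as a function of $(r,\kappa)$, with $\kappa$ bounded. Its derivatives containing $j$ differentiations in $r$ are $O(r^{-1-j})$. By induction $\kappa^{(k)}=O(r^{-k})$, and the claim follows from $\varphi'=r-\kappa$.
\item[3)] For bounded $\kappa$, the $\kappa$-derivative of the same function is
$$
\frac{-1+2\psi\kappa-\psi^2}{r\omega^2}=-\frac{1}{\tau^2r}+O(r^{-2})=-\frac{d-1}{r}+O(r^{-2}).
$$
We integrate the resulting linear equation for $\psi_1-\psi_2$.\cvd
\end{itemize}

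\subsection{The linearized operator}

Let $(e_r,e_\theta)$ be the polar frame and $P=G\varphi=\varphi'e_r-\tau re_\theta$. Then $\tau r\leq|P|\leq r\sqrt{1+\tau^2}$. From now on we write $w=u-\varphi-t$, so that \eqref{flow} becomes
\begin{equation}\label{weq}
w_t=\QQ(w):=a(P+\nabla w):(\nabla^2\varphi+\nabla^2w)-1.
\end{equation}
The linearization of $\QQ$ at $0$ is
$$
Lg=a(P):\nabla^2g+b\cdot\nabla g,\qquad b\cdot\xi=\big(a'(P)\xi\big):\nabla^2\varphi.
$$
It commutes with rotations. By \eqref{aest} and Lemma \ref{ends},
\begin{equation}\label{Linf}
a(P)=e_\infty\otimes e_\infty+O(1/r),\qquad b=O(r^{-2}),\qquad e_\infty=\frac{\tau e_r+e_\theta}{\sqrt{1+\tau^2}}.
\end{equation}
Set $[g]=(1+r)^{-1}|\nabla g|+|\nabla^2g|$. Taylor's formula and \eqref{aest} give $c_0,C_0>0$ such that
\begin{equation}\label{quad}
|\QQ(g)-Lg|\leq C_0\frac{|\nabla g|}{1+r}\,[g]\leq C_0[g]^2\qquad\text{wherever }[g]\leq c_0.
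\end{equation}

On radial functions $Lg=Ag''+Bg'$, with $A>0$. Near the origin $A=1+O(r^2)$ and $B=1/r+O(r)$. Since $\tau^2/(1+\tau^2)=1/d$, formula \eqref{Linf} gives
$$
A=\frac1d+O(1/r),\qquad B=\frac{d-1}{d\,r}+O(r^{-2})\qquad\text{as }r\to\infty.
$$
Let $m>0$ solve $(mA)'=mB$. It vanishes linearly at $r=0$, and we normalize it so that $m=r^{d-1}(1+O(1/r))$ at infinity. Then $Lg=m^{-1}(mAg')'$, so $L$ is symmetric on smooth radial functions with respect to the measure $d\mu=m(r)\,dr$.

\begin{Lemma}\label{chi}
There is a radial function $\chi\in C^2(\R^2)$ with $L\chi=1$ such that
$$
cr^2\leq\chi\leq Cr^2,\qquad \chi=\frac{r^2}{2}+O(1+r),\qquad[\chi]\leq C.
$$
Moreover $\gamma:=A(\chi')^2-\frac2d\chi$ satisfies $|\gamma|\leq C(1+r)$.
\end{Lemma}
\proof
Define $\chi(0)=0$ and $\chi'=(mA)^{-1}\int_0^rm$. Then $\chi'>0$ for $r>0$ and $\chi'=r/2+O(r^3)$ near the origin. At infinity $\chi'=r+O(1)$, because $d>1$. Finally $\chi''=(1-B\chi')/A$ is bounded and tends to $1/2$ at the origin.
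\cvd

\subsection{Existence, comparison and regularity}

The gradient bound in the next proof is adapted from Ecker and Huisken \cite{EH}.

\begin{Proposition}\label{exist}
For every bounded locally Lipschitz $w_0$, equation \eqref{weq} has a solution with initial datum $w_0$.
\end{Proposition}
\proof
Choose smooth functions $w_{0,j}$ supported in $\{r<j-1\}$ which are uniformly bounded, locally uniformly Lipschitz, and converge locally uniformly to $w_0$. We solve \eqref{weq} in $\{r<j\}$ with datum $w_{0,j}$ and zero boundary values. By the maximum principle $|w|\leq\sup|w_{0,j}|$. By \eqref{radial}, for large $K$ the functions $K(j-r)$ and $-K(j-r)$ are a supersolution and a subsolution in $\{j-1\leq r\leq j\}$. This bounds the gradient on the boundary.

Along the flow in the normal direction, the function $1/W$ comes from a Killing field, so it solves
$$
(\partial_t-\Delta)W^{-1}=\big(|II|^2+\mathrm{Ric}(\nu,\nu)\big)W^{-1},
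$$
where $II$ is the second fundamental form. Since $\mathrm{Ric}\geq-2\tau^2$, the function $f=e^{-2\tau^2t}W$ satisfies $(\partial_t-\Delta)f\leq-2|\nabla f|^2/f$. The maximum principle bounds the gradient on finite time intervals. Hence the Dirichlet problem has a smooth solution for all times, by the quasilinear theory \cite{Li}.

The ambient Hessian of $r^2$ is bounded by $C(1+r)$. So for a suitable $C$ the function $\eta=R^2-r^2-C(1+R)t$ satisfies $(\partial_t-\Delta)\eta\leq0$ in $\{r\leq R\}$. Where $\eta>0$ we get
$$
(\partial_t-\Delta)(f\eta)\leq-\frac2f\,\nabla f\cdot\nabla(f\eta).
$$
Thus, for $j>R$, the function $f\eta_+$ never exceeds its initial supremum. As $R$ is arbitrary, the gradient is bounded on compact subsets of $\R^2\times[0,\infty)$, uniformly in $j$. The equations are then locally uniformly parabolic, and a subsequence converges to a solution.
\cvd

We call a function $g(x,t)$, of class $C^2$ in $x$ and $C^1$ in $t$, a \emph{barrier} if
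\begin{equation}\label{barrier}
[g]\leq\frac{c_0}2\qquad\text{and}\qquad g_t-Lg\geq2C_0[g]^2.
\end{equation}
Constants are barriers, and adding a constant preserves \eqref{barrier}. If $g$ is the sum of two barriers, \eqref{quad} shows that $g$ is a supersolution and $-g$ is a subsolution of \eqref{weq}.

\begin{Lemma}\label{comp}
Let $w$ be a solution of \eqref{weq} with bounded initial datum, and let $g$ be the sum of two barriers on $\R^2\times[t_0,\infty)$. Each of the inequalities $w\leq g$ and $w\geq-g$, if true at $t=t_0$, holds for all $t\geq t_0$.
\end{Lemma}
\proof
We first bound the growth of $u$. The mean curvature flow of a geodesic sphere of small fixed radius encloses its centre for a time $t_*>0$, which by homogeneity does not depend on the centre. The sphere centred at $(x,z)$ is contained in $\{|x'-x|\leq1,\ |z'-z|\leq C(1+|x|)\}$. Place such spheres above and below the graph and apply the avoidance principle. A bound $|u|\leq K(1+r^2)$ at time $t$ then gives a bound $|u|\leq K'(1+r^2)$ on $[t,t+t_*]$. Hence $|w|\leq C(1+r^2)$ on bounded time intervals. The same holds for $g$, because $[g]\leq c_0$.

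Let $\zeta=\eps e^{Kt}(1+r^2)^2$. If $w-g-\zeta$ is not always negative, it vanishes for a first time $t>t_0$ at some point. There
$$
K\zeta\leq\QQ(g+\zeta)-\QQ(g)\leq C\big(|\nabla^2\zeta|+|\nabla\zeta|\big)\leq C'\zeta,
$$
since $a$ is bounded and Lipschitz and $\nabla^2(\varphi+g)$ is bounded. This is impossible for $K>C'$. We let $\eps\to0$. The other inequality is proved in the same way.
\cvd

Equation \eqref{weq} degenerates as $r\to\infty$, so we estimate derivatives in stretched coordinates. Given $x_0\in\R^2$, choose an orthonormal basis $(e,n)$ with $P(x_0)=|P(x_0)|\,n$. Put $\rho=\sqrt{1+|P(x_0)|^2}$ and define the \emph{adapted coordinates} $y$ at $x_0$ by
$$
x=x_0+y_1e+\rho^{-1}y_2\,n.
$$

\begin{Lemma}\label{reg}
There are $\eps_0,\eps_1>0$ and constants $C_k$, independent of $x_0$, with the following properties.
\begin{itemize}
\item[1)] In adapted coordinates \eqref{weq} reads $w_t=\tilde a(y,\nabla_yw):\nabla^2_yw+\tilde f(y,\nabla_yw)$, with $\tilde a\geq0$ and $\tilde f(y,0)=0$. For $|y|,|\xi|\leq\eps_0$ the matrix $\tilde a(y,\xi)$ is uniformly elliptic, and $\tilde a,\tilde f$ are bounded in every $C^k$ norm, uniformly in $x_0$.
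\item[2)] Let $t_0\geq2$ and suppose that $\sigma=\sup\{|w(x,t)|:|x-x_0|\leq1,\ t_0-1\leq t\leq t_0\}\leq\eps_1$. Then $|\nabla^k_yw(x_0,t_0)|\leq C_k\sigma$ for every $k$.
\end{itemize}
\end{Lemma}
\proof
\begin{itemize}
\item[1)] Let $S=\mathrm{diag}(1,\rho)$ in the basis $(e,n)$. Then $\tilde a=S\,a(P+S\xi)\,S$ and $\tilde f=(a(P+S\xi)-a(P)):\nabla^2\varphi$. Writing $P+S\xi=(p_1,\rho p_2)$ we compute
$$
\tilde a=\frac1N\begin{pmatrix}\rho^{-2}+p_2^2&-p_1p_2\\-p_1p_2&1+p_1^2\end{pmatrix},\qquad N=p_2^2+\rho^{-2}(1+p_1^2),\qquad\det\tilde a=\frac1N.
$$
At $y=\xi=0$ we have $p_1=0$ and $N=1$. By Lemma \ref{ends} all the derivatives of $p_1,p_2$ with respect to $(y,\xi)$ are uniformly bounded. Hence $1/2\leq N\leq2$ for small $\eps_0$, which gives the claim for $\tilde a$. The claim for $\tilde f$ follows from $a(P+S\xi)=S^{-1}\tilde aS^{-1}$ and $\rho\geq1$.
\item[2)] We use Wang's parabolic version \cite{Wa} of Savin's small perturbation theorem \cite{Sa}. Let $F(\nabla^2w,\nabla w,y)$ be degenerate elliptic with $F(0,0,y)=0$, and suppose that it is uniformly elliptic and bounded in $C^2$ when its first two arguments are near $0$. The theorem says that a solution of $w_t=F$ in a parabolic cylinder which is small enough in $L^\infty$ is as small as we wish in $C^{2,\alpha}$ on the half cylinder. The threshold depends only on the bounds on $F$ and on the size of the cylinder.

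By 1) this applies uniformly in $x_0$. Then $w$ solves a linear homogeneous uniformly parabolic equation with H\"older coefficients. Schauder estimates for this equation and for its derivatives give the claim.\cvd
\end{itemize}

\section{Perturbations vanishing at infinity}

In this section we construct the barriers and prove Theorem \ref{main1}. Fix $\delta=\min\{1/4,1/\lambda\}$, and for $s\geq2$ define
$$
\Gamma_\pm(x,s)=s^{-d/2}\exp\left(\mp\frac d\delta\,s^{-\delta}-\beta_\pm(s)\chi(x)\right),\qquad\beta_\pm(s)=\frac{d}{2s}\big(1\mp s^{-\delta}\big).
$$

\begin{Lemma}\label{gauss}
\begin{itemize}
\item[1)] For all large $s$,
\begin{equation}\label{margin}
\pm(\partial_s-L)\Gamma_\pm\geq c\,s^{-1-\delta}\Big(1+\frac\chi s\Big)\Gamma_\pm,\qquad[\Gamma_\pm]\leq\frac Cs\Big(1+\frac\chi s\Big)\Gamma_\pm.
\end{equation}
\item[2)] For every $\Lambda>0$ there is $T_0$ such that, if $T\geq T_0$ and $0\leq K\leq\Lambda T^{d/2}$, the functions $K\Gamma_+(x,t+T)$ and $-K\Gamma_-(x,t+T)$ are barriers for $t\geq0$.
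\item[3)] For small $\eps>0$ the function $\eps(\chi+2t)$ is a barrier.
\end{itemize}
\end{Lemma}
\proof
\begin{itemize}
\item[1)] By Lemma \ref{chi}, for every constant $\beta$,
\begin{equation}\label{Lexp}
Le^{-\beta\chi}=\Big(-\beta+\frac2d\beta^2\chi+\beta^2\gamma\Big)e^{-\beta\chi}.
\end{equation}
A direct computation then gives
$$
\frac{(\partial_s-L)\Gamma_\pm}{\Gam_\pm}=\pm\frac d2\,s^{-1-\delta}\Big(1+(1-\delta)\frac\chi s\Big)-\frac d2\,s^{-2-2\delta}\chi-\beta_\pm^2\gamma.
$$
Since $1+r\leq Cs^{1/2}(1+\chi/s)$, we have $\beta_\pm^2|\gamma|\leq Cs^{-3/2}(1+\chi/s)$. So the first term dominates for large $s$. The second estimate follows from $[\chi]\leq C$ and $|\nabla\chi|^2\leq C(1+\chi)$.
\item[2)] Let $g$ be one of the two functions and $s=t+T$. Since $(1+\chi/s)\Gamma_\pm\leq Cs^{-d/2}$, we get $[g]\leq C\Lambda/s$. By \eqref{margin}, $g_t-Lg\geq cs^{-\delta}[g]$. Both conditions in \eqref{barrier} follow for large $T$.
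\item[3)] Here $g_t-Lg=\eps$ and $[g]\leq C\eps$.\cvd
\end{itemize}

\noindent\emph{Proof of Theorem \ref{main1}.}
\begin{itemize}
\item[1)] Proposition \ref{exist} provides a solution. Let $w$ be any solution with datum $w_0=u_0-\varphi$. Fix $\eps>0$ and $\Lambda>\sup|w_0|$. As $T\to\infty$, the function $T^{d/2}\Gamma_+(\cdot,T)$ tends to $1$ locally uniformly. So for large $T$ we have $|w_0|\leq\eps+\Lambda T^{d/2}\Gamma_+(\cdot,T)$. By Lemmas \ref{comp} and \ref{gauss},
\begin{equation}\label{upper}
|w(x,t)|\leq\eps+\Lambda T^{d/2}\,\Gamma_+(x,t+T)\qquad\text{for all }t\geq0.
\end{equation}
Hence $w\to0$ uniformly, and Lemma \ref{reg} gives the smooth convergence.

Estimate \eqref{upper} also shows that $w\to0$ as $r\to\infty$, uniformly on bounded time intervals. Let $w_1,w_2$ be two solutions with datum $w_0$. If $w_1-w_2-\eps t$ were positive somewhere on such an interval, it would have a positive maximum at a positive time. There the gradients agree and the Hessians are ordered, which contradicts \eqref{weq}. This proves uniqueness.

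\item[2)] We claim that for every $R_1$ there are $t_1>R_1$ and $R_2>R_1$ with the following property. If $0\leq w_0\leq1$ and $w_0=0$ on $\{R_1\leq r\leq R_2\}$, then $w(0,t_1)\leq1/4$; if instead $w_0=1$ on this annulus, then $w(0,t_1)\geq3/4$. Consider
$$
g=2T^{d/2}\Gamma_+(x,t+T)+\eps(\chi+2t).
$$
First choose $T$ so large that the first term is a barrier and is at least $1$ on $\{r\leq R_1\}$ at $t=0$. Next choose $t_1$ large and then $\eps$ small, so that $g(0,t_1)\leq1/4$. Finally choose $R_2$ with $\eps\chi(R_2)\geq1$. Lemma \ref{comp} gives $w\leq g$ in the first case and $w-1\geq-g$ in the second, proving the claim.

Iterating, we find disjoint annuli going to infinity. A smooth $w_0$ with values in $[0,1]$, equal alternately to $0$ and $1$ on them, gives the required solution.\cvd
\end{itemize}

\section{Compactly supported perturbations}

This section contains the proof of Theorem \ref{main2}. We assume that $w_0$ is Lipschitz with compact support, and constants may now depend on $w_0$. The symbol $\GG$ stands for a function of the form $Ct^{-d/2}e^{-cr^2/t}$, whose constants may change from line to line.

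We can take $\eps=0$ in \eqref{upper}, so $|w|\leq\GG$ for $t\geq1$. By Lemma \ref{reg}, in the adapted coordinates at each point,
\begin{equation}\label{ybound}
|\nabla_y^kw|\leq\GG\qquad\text{for large }t\text{ and }k\leq4.
\end{equation}
In the direction $n$ these bounds are weak, because of the factor $\rho$. We improve them using the rotations.

\begin{Lemma}\label{error}
For large $t$ we have $|\partial_\theta w|\leq\GG$, and $E:=w_t-Lw$ satisfies
\begin{equation}\label{Ebound}
|E|\leq C\,\frac{t^{-d}e^{-cr^2/t}}{1+r}.
\end{equation}
\end{Lemma}
\proof
By rotational invariance, $J=\partial_\theta w$ solves $J_t=L_wJ$, where $L_w$ is the linearization of $\QQ$ at $w$. This operator has no zero order term. By Lemma \ref{reg} and \eqref{ybound}, the coefficients of $L_w$ and $L$ in adapted coordinates differ by $O(t^{-d/2})$. Since $\rho\geq1$, it follows that
$$
|(L_w-L)\Gamma_+|\leq Ct^{-d/2}\big(|\nabla\Gamma_+|+|\nabla^2\Gamma_+|\big)\leq Ct^{-d/2}s^{-1/2}\Big(1+\frac\chi s\Big)\Gamma_+.
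$$
Also, \eqref{ybound} gives $|J|\leq C(1+r)^2\GG$.

Take $s=t+\Lambda t_1$ for $t\geq t_1$. If $\Lambda$ is large, independently of $t_1$, the last bound gives $|J|\leq K\Gamma_+$ at time $t_1$, for some $K=K(t_1)$. We have $t\leq s\leq(1+\Lambda)t$ and $\delta<(d-1)/2$. So for large $t_1$ the margin in \eqref{margin} absorbs the error, and $(\partial_t-L_w)\Gamma_+>0$ for $t\geq t_1$. Since $J\to0$ as $r\to\infty$, uniformly on bounded time intervals, the maximum principle gives $|J|\leq K\Gamma_+\leq\GG$. Schauder estimates in adapted coordinates then give $|\nabla J|\leq(1+r)\GG$.

We claim that $|\nabla w|+|\nabla^2w|\leq\GG$. For $r\leq1$ this is \eqref{ybound}. For $r\geq1$ we have $e=\pm(\tau re_r+\varphi'e_\theta)/|P|$, so the angle between the lines spanned by $e$ and $e_\theta$ is bounded from below. By \eqref{ybound}, $|\nabla w\cdot e|+|\nabla^2w(e,e)|\leq\GG$. From $J=x^\perp\cdot\nabla w$ we get first $|\nabla w\cdot e_\theta|=|J|/r\leq\GG$, and then
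$$
|\nabla^2w\,e_\theta|\leq\frac{|\nabla J|+|\nabla w|}{r}\leq\GG.
$$
This proves the claim, and \eqref{Ebound} follows from \eqref{quad}.
\cvd

Because $d>1$, estimate \eqref{Ebound} implies that
\begin{equation}\label{Eint}
\mathcal E(t):=\int_0^\infty\max_\theta|E|\,d\mu\leq Ct^{-\frac{d+1}2}\quad\text{is integrable at }t=\infty.
\end{equation}
Let $f_k(r,t)$, $k\in\mathbb Z$, be the Fourier coefficients of $w$ in $\theta$. The function $F_k=f_ke^{ik\theta}$ is smooth on $\R^2$. As $L$ commutes with rotations, $|(\partial_t-L)F_k|\leq\max_\theta|E|$. Put
$$
h_0=f_0,\qquad h_k=|f_k|\ \text{ for }k\neq0,\qquad\Gamma(r,t)=t^{-d/2}e^{-dr^2/(4t)}.
$$

\begin{Lemma}\label{mass}
For every $k$ the limit $\ell_k=\lim_{t\to\infty}\int h_k\,d\mu$ exists. Moreover, for every $\xi>0$,
\begin{equation}\label{laplace}
\lim_{T\to\infty}\int h_k(r,T)\,e^{-\xi\chi/T}\,d\mu=\ell_k\Big(1+\frac{2\xi}d\Big)^{-d/2}.
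\end{equation}
\end{Lemma}
\proof
Let $\Theta(r,t)$ be a radial function with $0\leq\Theta\leq1$, of class $C^2$ with bounded derivatives. For large $t_1<T$ we have
\begin{equation}\label{kato}
\left[\int h_k\Theta\,d\mu\right]_{t_1}^{T}\leq\int_{t_1}^T\!\!\int h_k\,(\Theta_t+L\Theta)\,d\mu\,dt+\int_{t_1}^T\mathcal E\,dt.
\end{equation}
For $k=0$ this is an integration by parts, justified by the Gaussian decay. For $k\neq0$ we use Kato's argument. By convexity, the radial function $h=\sqrt{|F_k|^2+\eps^2}-\eps$ satisfies $(\partial_t-L)h\leq\max_\theta|E|$. We integrate by parts and let $\eps\to0$.

The integral $\int h_k\,d\mu$ is bounded, since $|h_k|\leq\GG$. By \eqref{kato} with $\Theta=1$ and \eqref{Eint}, it is nonincreasing up to an integrable error, so it converges. Applying \eqref{kato} to both $\Theta$ and $1-\Theta$, we obtain
$$
\left|\left[\int h_k\Theta\,d\mu\right]_{t_1}^{T}\right|\leq\int_{t_1}^T\!\!\int|h_k|\,|\Theta_t+L\Theta|\,d\mu\,dt+o(1),
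$$
where $o(1)\to0$ as $t_1\to\infty$, uniformly in $T$ and $\Theta$.

Now let $S=dT/(2\xi)$ and $s=S+T-t$, and take $\Theta=(S/s)^{d/2}e^{-d\chi/(2s)}$. By \eqref{Lexp}, $|\Theta_t+L\Theta|\leq C_\xi T^{-2}(1+r)$. Since $\int|h_k|(1+r)\,d\mu\leq C\sqrt t$, the double integral is $O(T^{-1/2})$. We have $\Theta(\cdot,T)=e^{-\xi\chi/T}$, while $\Theta(\cdot,t_1)\to(1+2\xi/d)^{-d/2}$ pointwise as $T\to\infty$. Letting first $T$ and then $t_1$ diverge, we get \eqref{laplace}.
\cvd

\begin{Lemma}\label{modes}
There is $M\in\R$ such that, as $R\to\infty$, the functions $R^df_k(Rr,R^2t)$ converge to $M\Gamma$ if $k=0$ and to $0$ if $k\neq0$. The convergence is locally uniform in $\{r>0,\ t>0\}$.
\end{Lemma}
\proof
The rescaled functions are bounded by $\GG$. They solve parabolic equations in the single space variable $r$, with real leading coefficient $A(Rr)\to1/d$. By \eqref{Linf} all the coefficients converge locally uniformly in $r>0$. By \eqref{Ebound} the source term is locally $O(R^{1-d})$, so it tends to $0$. By interior $W^{2,1}_p$ estimates, every sequence $R\to\infty$ has a subsequence along which we have locally uniform convergence to a smooth $\hat f$. The function $F=\hat fe^{ik\theta}$ solves
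$$
F_t=L_\infty F,\qquad L_\infty=(e_\infty\otimes e_\infty):\nabla^2.
$$
Let $\hat h=\hat f$ if $k=0$, and $\hat h=|\hat f|$ otherwise. Taking $T=R^2t$ in \eqref{laplace} and using dominated convergence,
$$
\int_0^\infty\hat h(r,t)\,e^{-\xi r^2/(2t)}\,r^{d-1}dr=\ell_k\Big(1+\frac{2\xi}d\Big)^{-d/2}\qquad\text{for all }\xi,t>0.
$$
The Laplace transform is injective, so $\hat h=\ell_k\Gamma/c_d$ with $c_d=\int_0^\infty e^{-dr^2/4}r^{d-1}dr$. This settles the case $k=0$, with $M=\ell_0/c_d$.

Let $k\neq0$ and suppose that $\ell_k>0$. Then $\hat f$ never vanishes, and we can write $F=\hat he^{i\Phi}$ with $\Phi=\vartheta(r,t)+k\theta$. The real and imaginary parts of the equation are
$$
\hat h_t=L_\infty\hat h-\hat h\,(e_\infty\cdot\nabla\Phi)^2,\qquad\hat h\,\Phi_t=\hat h\,L_\infty\Phi+2(e_\infty\cdot\nabla\hat h)(e_\infty\cdot\nabla\Phi).
$$
On radial functions $L_\infty=\frac1d\big(\partial_r^2+\frac{d-1}r\partial_r\big)$, so $\Gamma_t=L_\infty\Gamma$. Hence the first equation gives $e_\infty\cdot\nabla\Phi=0$. This means that $\Phi$ is constant along logarithmic spirals:
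$$
\Phi=k\theta-\frac k\tau\log r+\vartheta_0(t).
$$
We compute
$$
L_\infty\theta=-\frac{2\tau}{(1+\tau^2)r^2},\qquad L_\infty\log r=\frac{1-\tau^2}{(1+\tau^2)r^2}.
$$
The second equation therefore becomes $\vartheta_0'(t)=-k/(\tau r^2)$ for all $r>0$, which is absurd. So $\ell_k=0$ and $\hat f=0$. In both cases the limit does not depend on the subsequence.
\cvd

\noindent\emph{Proof of Theorem \ref{main2}.}
Since $|\partial_\theta w|\leq\GG$, Parseval's identity gives $\sum_{|k|>N}|f_k|\leq N^{-1/2}\GG$. Together with Lemma \ref{modes} and the bound $|w|\leq\GG$, this shows that for every $\eta>0$
\begin{equation}\label{outer}
\sup_{r\geq\eta\sqrt t}\ t^{d/2}\,|w-M\Gamma|\to0\qquad\text{as }t\to\infty.
\end{equation}

It remains to treat the region near the axis. Fix $\eps\in(0,1/4)$, let $T$ be large and put $T'=(1-\sqrt\eps)T$. Consider the cylinder $\{\chi\leq\eps T\}\times[T',T]$. There is $C_1$, independent of $\eps$, such that for large $T$ the quantity $|T^{d/2}w-M|$ is at most $C_1$ on the bottom and, by \eqref{outer}, at most $C_1\sqrt\eps$ on the side. Let
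$$
g=\zeta(t)\,(2\eps T-\chi),\qquad\zeta(t)=\frac{C_1T^{-d/2}}{\eps T}\exp\left(-\frac{t-T'}{4\eps T}\right).
$$
In the cylinder $g_t-Lg\geq\zeta/2$ and $[g]\leq C\zeta$, so $g$ is a barrier there for large $T$. The classical comparison principle gives $|w-MT^{-d/2}|\leq C_1\sqrt\eps\,T^{-d/2}+g$. At time $T$ this implies
$$
|T^{d/2}w-M|\leq C_1\sqrt\eps+2C_1e^{-1/(4\sqrt\eps)}\qquad\text{on }\{\chi\leq\eps T\}.
$$
On the same set $T^{d/2}\Gamma=1+O(\eps)$. As $\eps$ is arbitrary, this and \eqref{outer} prove the asymptotic formula.

Finally let $w_0\geq0$ and $w_0\not\equiv0$. By Lemma \ref{comp} and the strong maximum principle, $w(\cdot,1)>0$ everywhere. Fix $T\geq T_0$, with $T_0$ given by Lemma \ref{gauss} for $\Lambda=1$. For $0<K\leq1$ and $t\geq1$ set
$$
g=K\,\Gamma_-(x,t-1+T)-\frac K2\,\Gamma_+(x,t-1+2T).
$$
Then $-g$ is the sum of two barriers. Since $\beta_+(2T)<\beta_-(T)$, the function $g(\cdot,1)$ is negative outside a compact set which does not depend on $K$. So $g(\cdot,1)\leq w(\cdot,1)$ for small $K$, and Lemma \ref{comp} gives $g\leq w$ for all $t\geq1$. Evaluating at the origin we find $M\geq K/2>0$. The case $w_0\leq0$ is proved in the same way, with $-g$ in place of $g$.
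\cvd

\section{Translators on one side of the bowl}

We conclude with the proof of Theorem \ref{main3}. Part 1) follows the scheme of \cite{HM}, with the solutions of \eqref{ode} in the role of the half catenoids.

\bigskip

\noindent\emph{Proof of Theorem \ref{main3}.}
\begin{itemize}
\item[1)] Let $\Sigma$ be such a translator, and suppose that it lies above the bowl. After a vertical translation, the function $f=\sqrt\lambda\,z-\varphi$ has infimum $0$ on $\Sigma$. Near a point of tangency with a graph, $\Sigma$ is itself a graph and solves $a(Gu):\nabla^2u=1$. So if the infimum is attained, the strong maximum principle and properness show that $\Sigma$ is the bowl.

Otherwise, by properness there is $\sigma>0$ such that $f\geq\sigma$ on $\Sigma\cap\{r\leq1\}$. For small $\eps>0$ let $\psi_\eps$ solve \eqref{ode} on $[1,\infty)$ with $\psi_\eps(1)=\varphi'(1)-\eps$, and put
$$
\eta_\eps(r)=\int_1^r(\varphi'-\psi_\eps)\geq0.
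$$
Since $d\leq2$, Lemma \ref{ends} gives $\eta_\eps\to\infty$ as $r\to\infty$. Thus $f+\eta_\eps$ has compact sublevel sets on $\Sigma\cap\{r\geq1\}$. Its level sets in the ambient region $\{r>1\}$ are graphical vertical translators.

Suppose that its minimum on $\Sigma\cap\{r\geq1\}$ is less than $\sigma$. The set of minimum points is compact and contained in $\{r>1\}$, and it is open by the strong maximum principle. So it is all of $\Sigma$. This is impossible, since a closed surface cannot be immersed in a graph over a planar domain. Hence $f+\eta_\eps\geq\sigma$. Letting $\eps\to0$ we get $f\geq\sigma$ on $\Sigma$, a contradiction.

If $\Sigma$ lies below the bowl, we argue with $f=\varphi-\sqrt\lambda\,z$, $\psi_\eps(1)=\varphi'(1)+\eps$ and $\eta_\eps=\int_1^r(\psi_\eps-\varphi')$.

\item[2)] On each end of a translating catenoid $\kappa$ is bounded, so $\psi-\varphi'=O(r^{1-d})$ by Lemma \ref{ends}. For $\lambda<4$ we have $d>2$ and this is integrable. Therefore $\sqrt\lambda\,z-\varphi$ is bounded on both ends, and hence on the whole catenoid.\cvd
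\end{itemize}

\end{document}
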